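\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Sharp LDP in the zero viscosity limit]{Large deviations in the zero viscosity limit for 2D stochastic Navier--Stokes equations: strong topology and the sharp vorticity class}
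\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D Navier--Stokes equations with the free boundary condition and a multiplicative noise, when the viscosity and the noise intensity tend to $0$ at arbitrary relative speeds. We prove a large deviation principle in $C([0,T];H^{1,q})$, for every finite $q$, when the $L^q$ norms of the vorticity of the data grow at most like a function $\Theta(q)$ with $\int^\infty dq/(q\Theta(q))=\infty$. This condition is optimal. For every nondecreasing $\Theta$ for which the integral converges, we construct noise coefficients for which no large deviation principle holds, even in $L^2(0,T;L^2)$.
\end{abstract}
\maketitle

\section{Introduction}

When the viscosity of a fluid tends to zero, the smoothing that it provides is lost, and estimates which hold for each positive viscosity need not survive in the limit. For a randomly forced fluid this raises two questions. In which norm do the Euler equations describe the probabilities of rare events, and for which data do they describe them at all? We answer both for the equations
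\begin{equation}\label{NS}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=\sqrt{\e_\nu}\,\s_\nu(t,u)\,\partial_tW,\qquad \dive u=0,
\end{equation}
in a bounded domain $D\subset\RR^2$ with smooth boundary, supplemented with
\begin{equation}\label{BC}
u\cdot n=0\ \text{ and }\ \curl u=0\ \text{ on }\partial D,\qquad u(0)=\zeta .
\end{equation}
Here $W$ is a Wiener process, $\nu\to0$, $\e_\nu\to0$, and $\s_\nu$ converges to some $\s_0$. The expected rate function is the least energy $\frac12\int_0^T|h|_0^2\,dt$ of a control $h$ which produces a given path through the Euler equation
\begin{equation}\label{Eul}
\partial_tu+(u\cdot\nabla)u+\nabla p=\s_0(t,u)h .
\end{equation}

For a fixed viscosity, the large deviation principle (LDP) is proved in \cite{SS,CM} by the weak convergence method of \cite{DE,BD}. The inviscid limit was treated by Bessaih and Millet \cite{BM}. They take $\e_\nu=\nu$, a bounded initial vorticity, and coefficients whose curl is controlled in every $L^q$. They obtain an LDP for the norm of $L^2(0,T;H^{1/2,2})$, and point out that this space is not optimal. Later, Butori and Luongo \cite{BL} obtained an LDP in $C([0,T];L^2)$ for the no-slip condition and additive noise, under a Kato-type hypothesis or radial symmetry. We know of no LDP for this limit which controls the vorticity in norm, or which allows unbounded initial vorticity.

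Our first result, Theorem \ref{LDP}, has both features and puts no relation between $\e_\nu$ and $\nu$. Suppose that the $L^q$ norms of $\curl\zeta$ and $\curl\s_0$ grow at most like $\Theta(q)$, where
\begin{equation}\label{Osg}
\int_2^\infty\frac{dq}{q\,\Theta(q)}=\infty .
\end{equation}
This is the Osgood condition of Yudovich \cite{Y95}, and bounded vorticity is the case $\Theta=1$. Then the LDP holds in $C([0,T];H^{s,2})$ for all $s<1$, which already contains the theorem of \cite{BM}. If $\s_\nu$ converges at the level of the vorticity, for instance if it does not depend on $\nu$, the LDP holds in $C([0,T];H^{1,2})$. With the $L^q$ bounds on $\s_\nu$ used in \cite{BM}, it then holds in $C([0,T];H^{1,q})$ for every $q<\infty$. It is false for $q=\infty$. The upper bound in $C([0,T];H^{1,2})$ requires only $\zeta\in H^{1,2}$, and no uniqueness for \eqref{Eul}.

The gain in topology comes from the enstrophy balance of the limit equation, a consequence of the theory of DiPerna and Lions \cite{DL}. Conserved norms and renormalization have been used in this way for deterministic inviscid limits; see \cite{CDE,NSW,CCS}, and \cite{SWW} for bounded domains. The additional difficulty here is that the controls converge only weakly and multiply a coefficient which depends on the solution.

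Our second result, Theorem \ref{fail}, shows that \eqref{Osg} is the exact threshold. Let $\Theta$ be any nondecreasing function for which the integral converges. In the disc, with $\zeta=0$ and one Brownian motion, we construct a coefficient $\s_0$ of class $\Theta$, Lipschitz both in $L^2$ and in $H^{1,2}$, for which the lower bound with the Euler rate function fails. We also construct a family $\s_\nu\to\s_0$ for which there is no LDP with any rate function.

The counterexample rests on non-uniqueness for \eqref{Eul}. Vishik \cite{V} proved non-uniqueness for the forced Euler equations with $L^q$ vorticity by breaking a symmetry, and \cite{ACM} studies the corresponding viscous limits. Unforced examples were recently given by Choi \cite{Choi}, Coiculescu \cite{Coi}, and Hou, Qin, Song and Zhang \cite{HQSZ}. The last paper covers every $\Theta$ with $\int^\infty dq/\Theta(q)<\infty$, which leaves out the range from $(\log q)^{1+\delta}$ to $q\log q$. As in \cite{Choi,HQSZ}, our perturbation travels from small to large scales, but the mechanism is different. We use a singular stationary flow of the type studied by Elgindi and Huang \cite{EH}, and short-wave packets in the spirit of \cite{FV,LH}, amplified near its hyperbolic point. The dependence of $\s_0$ on $u$ passes the perturbation from one packet to the next. This dependence is essential to our proof: we do not decide whether \eqref{Osg} is sharp for additive noise, or for the Euler equations with a prescribed force.

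Section \ref{s2} sets out the assumptions and the estimates in $H^{1,2}$. Section \ref{s3} is devoted to the controlled Euler equation, and Section \ref{s4} to bounds in $H^{1,q}$. The LDP is proved in Section \ref{s5} and the counterexample in Section \ref{s6}. The Appendix contains the construction of the stationary flow and a class of admissible coefficients.

\section{Description of the model}\label{s2}

\subsection{Notations}
We write $\|\cdot\|_q$ for the norm of $L^q(D)$, $\curl u=\partial_1u_2-\partial_2u_1$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Let $H$ be the space of divergence free fields in $L^2(D;\RR^2)$ which are tangent to $\partial D$, with scalar product $(\cdot,\cdot)$ and norm $|\cdot|_H$. Let $\Pi$ be the orthogonal projection onto $H$; it does not change the curl. Set $H^{s,q}=H\cap W^{s,q}$ and $V=H^{1,2}$, with
\[
((u,v))=(u,v)+(\curl u,\curl v),\qquad \|u\|^2=((u,u)).
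\]
We use the classical estimate (see \cite{Y63,Y95})
\begin{equation}\label{CZ}
\|u\|_{H^{1,q}}\le Cq\,\big(|u|_H+\|\curl u\|_q\big),\qquad 2\le q<\infty,
\end{equation}
where $C$ does not depend on $q$. In a simply connected domain the term $|u|_H$ can be omitted.

Let $A$ be the nonnegative self-adjoint operator on $H$ associated with the form $(\curl u,\curl v)$ on $V$. Then $D(A)=\{u\in H^{2,2}:\curl u=0\text{ on }\partial D\}$ and $Au=-\Delta u$. The bilinear term $B(u,v)=\Pi(u\cdot\nabla v)$ satisfies
\begin{equation}\label{B}
\|B(u,v)\|_{V'}\le C\|u\|_4\|v\|_4,\qquad \langle B(u,v),v\rangle=0,\qquad (B(u,u),Au)=0,
\end{equation}
for $u,v\in V$, and for $u\in D(A)$ in the last identity.

\subsection{Stochastic driving force}
Let $W$ be a cylindrical Wiener process on a separable Hilbert space $(H_0,|\cdot|_0)$ with orthonormal basis $(e_j)$, and equip the probability space with its augmented filtration. This includes a trace class noise with reproducing kernel space $H_0$. Bounded and Hilbert--Schmidt operators from $H_0$ to $E$ are denoted by $L(H_0,E)$ and $L_2(H_0,E)$. Let
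\[
S_M=\Big\{h\in L^2(0,T;H_0):\int_0^T|h|_0^2\,dt\le M\Big\},
\]
and let $\mathcal A_M$ be the set of predictable processes with paths in $S_M$.

\subsection{Assumptions}
Throughout, $\zeta\in V$ is deterministic, and $\e_\nu\in(0,1]$ tends to $0$ with $\nu$.

\smallskip
\noindent\textbf{Condition (C1):} {\it For $\nu\in[0,1]$, $\s_\nu\in C([0,T]\times H;L_2(H_0,H))$. There is a constant $K$ such that for all $\nu,t$ and $u,v\in V$:

{\rm(i)} $|\s_\nu(t,u)-\s_\nu(t,v)|_{L_2(H_0,H)}\le K|u-v|_H$;

{\rm(ii)} $|\s_\nu(t,u)|_{L_2(H_0,V)}\le K(1+\|u\|)$;

{\rm(iii)} $\s_\nu(t,u)\to\s_0(t,u)$ in $L(H_0,H)$ as $\nu\to0$.}

\smallskip
\noindent\textbf{Condition (C2):} {\it If $\nu_n\ge0$, $\nu_n\to0$ and $u_n\to u$ weakly in $V$, then for every $t$}
\[
\limsup_n|\s_{\nu_n}(t,u_n)-\s_0(t,u)|_{L(H_0,V)}\le K\limsup_n\|u_n-u\|.
\]

\noindent\textbf{Condition (C3q):} {\it $\zeta\in H^{1,q}$, and there is $K_q$ such that for $\nu>0$, all $t$ and $u\in H^{1,q}$,}
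\[
\Big\|\Big(\sum_j|\curl\s_\nu(t,u)e_j|^2\Big)^{1/2}\Big\|_q\le K_q\big(1+\|u\|_{H^{1,q}}\big).
\]

In the last condition, $\Theta:[2,\infty)\to[1,\infty)$ is a nondecreasing function.

\smallskip
\noindent\textbf{Condition (Y$\Theta$):} {\it For all $q\in[2,\infty)$, all $t$ and $u\in H^{1,q}$,}
\[
\|\curl\zeta\|_q\le K\Theta(q),\qquad
|\curl\s_0(t,u)|_{L(H_0,L^q)}\le K\big[\Theta(q)(1+|u|_H)+\|\curl u\|_q\big].
\]

Condition (C2) holds if the $\s_\nu$ are uniformly Lipschitz in $V$ and converge pointwise in $L(H_0,V)$. It also holds for Nemytski operators; see Subsection \ref{Nem}. The left side of (C3q) is equivalent to the radonifying norm used in \cite{BM}. Condition (Y$\Theta$) involves only the limit coefficient, and only its operator norm.

The hypotheses of \cite{BM} imply (C1), (C3q) for all $q$, and (Y$\Theta$) with $\Theta=1$. Here the constants in their $L^q$ condition on $\s_0$ are understood to be independent of $q$, as in their uniqueness proof. Theorem \ref{fail} shows that some such restriction is necessary.

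\subsection{Well posedness and a priori estimates}
For $\nu\in(0,1]$, $\e\in[0,1]$ and $h\in\mathcal A_M$, consider
\begin{equation}\label{ctrl}
du+[\nu Au+B(u,u)]\,dt=\s_\nu(t,u)h\,dt+\sqrt\e\,\s_\nu(t,u)\,dW,\qquad u(0)=\zeta .
\end{equation}
Under (C1), this equation has a pathwise unique solution in $C([0,T];H)\cap L^2(0,T;V)$; see \cite{CM} and \cite[Section 2]{BM}. The usual estimate in $V$ for the Galerkin approximations in an eigenbasis of $A$ needs only \eqref{B} and (C1)(ii). It gives $u\in L^\infty(0,T;V)\cap L^2(0,T;D(A))$ a.s. It\^o's formula in the triple $D(A)\subset V\subset H$ then shows that $u\in C([0,T];V)$ a.s., and that
\begin{equation}\label{ItoV}
\|u(t)\|^2\le\|\zeta\|^2+2\int_0^t((\s_\nu h,u))\,ds+\e\int_0^t|\s_\nu|^2_{L_2(H_0,V)}\,ds+\mathcal M(t),
\end{equation}
where $\s_\nu=\s_\nu(s,u(s))$ and $\mathcal M(t)=2\sqrt\e\int_0^t((\s_\nu\,dW,u))$. When $\e=\e_\nu$ we denote the solution by $u^\nu_h$. Thus $u^\nu:=u^\nu_0$ solves \eqref{NS}--\eqref{BC}.

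The following quantity measures how far a path $u\in C([0,T];V)$ is from satisfying the Euler equation and its enstrophy inequality:
\begin{align*}
\cE_\nu(u,h)={}&\sup_{t\le T}\Big\|u(t)-\zeta+\int_0^t[B(u,u)-\s_\nu(s,u)h]\,ds\Big\|_{V'}\\
&+\sup_{t\le T}\Big(\|u(t)\|^2-\|\zeta\|^2-2\int_0^t((\s_\nu(s,u)h,u))\,ds\Big)^+ .
\end{align*}

\begin{proposition}\label{apV}
Assume {\rm(C1)}. There is a constant $C_M$, independent of $\nu,\e$ and $h\in\mathcal A_M$, such that the solution of \eqref{ctrl} satisfies
\[
\EE\sup_{t\le T}\|u(t)\|^2\le C_M,\qquad \EE\,\cE_\nu(u,h)\le C_M(\nu+\sqrt\e).
\]
\end{proposition}

\begin{proof}
Let $X(t)=1+\sup_{s\le t}\|u(s)\|^2$ and $\mathcal M^*(t)=\sup_{s\le t}|\mathcal M(s)|$. By \eqref{ItoV}, (C1)(ii) and Gronwall's lemma applied pathwise, $X(t)\le C_M(1+\mathcal M^*(t))$. The Davis inequality gives, for every $\delta>0$,
\[
\EE\mathcal M^*(t)\le C\sqrt\e\;\EE\Big(\int_0^tX^2ds\Big)^{1/2}\le\delta\,\EE X(t)+C_\delta\int_0^t\EE X\,ds .
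\]
Stop the process when $X$ reaches a level $R$, take $\delta$ small, apply Gronwall's lemma and let $R\to\infty$. This proves the first bound, and also $\EE\mathcal M^*(T)\le C_M\sqrt\e$. By \eqref{ItoV}, the second term of $\cE_\nu$ therefore has expectation at most $C_M\sqrt\e$. The first term is the supremum of the $V'$ norm of $-\nu\int_0^tAu\,ds+\sqrt\e\int_0^t\s_\nu\,dW$. We conclude by $\|Au\|_{V'}\le\|u\|$ and Doob's inequality.
\end{proof}

\section{Well posedness of the inviscid problem}\label{s3}

For $h\in L^2(0,T;H_0)$, let $\cS(h)$ be the set of all $u\in C([0,T];H)\cap L^\infty(0,T;V)$ such that
\begin{equation}\label{skel}
u(t)+\int_0^tB(u,u)\,ds=\zeta+\int_0^t\s_0(s,u)h\,ds\quad\text{in }V',\qquad t\le T .
\end{equation}
Condition (C1) is assumed in this whole section.

\begin{lemma}\label{ens}
Every $u\in\cS(h)$ belongs to $C([0,T];V)$ and satisfies
\begin{equation}\label{bal}
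\|u(t)\|^2=\|\zeta\|^2+2\int_0^t((\s_0(s,u)h,u))\,ds,\qquad t\le T .
\end{equation}
In particular $\cE_0(u,h)=0$, and $\sup_t\|u(t)\|\le C_M$ if $h\in S_M$.
\end{lemma}

\begin{proof}
The balance for $|u|_H^2$ follows from \eqref{B}, since $\partial_tu\in L^2(0,T;V')$. The vorticity $\xi=\curl u$ is weakly continuous in $L^2$. It solves $\partial_t\xi+\dive(u\xi)=f$ in distributions, with $f=\curl\s_0(\cdot,u)h\in L^2(0,T;L^2)$.

Fix $t_0$. Outside $[0,t_0]$, replace $u$ and $f$ by $0$, and extend $\xi$ by its values at the endpoints. The equation then holds on $\RR\times D$. Since $u\in L^\infty_tW^{1,2}$ and $\xi\in L^\infty_tL^2$, the commutator lemma of \cite[Section II.1]{DL} gives
\[
\partial_t\beta(\xi)+\dive(u\beta(\xi))=\beta'(\xi)f
\]
for every $C^1$ function $\beta$ such that $\beta$ and $\beta'$ are bounded.

Let $d$ be the distance to $\partial D$, and test with $\chi_\delta=\min(1,(d/\delta-1)^+)$. Since $u\cdot n=0$, Hardy's inequality shows that $(u\cdot\nabla d)/d$ is square integrable near $\partial D$. Hence $u\cdot\nabla\chi_\delta\to0$ in $L^1$, and
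\[
\int_D\beta(\xi(t_0))=\int_D\beta(\xi(0))+\int_0^{t_0}\!\!\int_D\beta'(\xi)f .
\]
Taking $\beta(s)=s^2/(1+s^2/n)$ and letting $n\to\infty$ proves \eqref{bal}. So $u$ is weakly continuous in $V$ and has a continuous norm, which makes it continuous. The bound follows from Gronwall's lemma.
\end{proof}

The next deterministic statement replaces tightness arguments.

\begin{proposition}\label{cpt}
Let $\nu_n\ge0$ tend to $0$, and let $h_n\in S_M$ converge weakly to $h$. Let $(u_n)$ be bounded in $C([0,T];V)$, with $\cE_{\nu_n}(u_n,h_n)\to0$. Then a subsequence converges to some $u\in\cS(h)$ in $C([0,T];H^{s,2})$, for all $s<1$. Under {\rm(C2)}, it converges in $C([0,T];V)$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Set $\Sigma_n(t)=\s_{\nu_n}(t,u_n(t))$ and $f_n=\Sigma_nh_n$. The sequence $(f_n)$ is bounded in $L^2(0,T;V)$, and $B(u_n,u_n)$ is bounded in $L^\infty(0,T;V')$. Up to an error which tends to $0$ uniformly, $(u_n)$ is therefore equicontinuous in $V'$. By Ascoli's theorem and interpolation, a subsequence converges in $C([0,T];H^{s,2})$, for all $s<1$, to some $u\in L^\infty(0,T;V)$. In particular $B(u_n,u_n)\to B(u,u)$ uniformly in $V'$.

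Let $\Sigma(t)=\s_0(t,u(t))$ and $f=\Sigma h$. By (C1) and dominated convergence, $\Sigma_n\to\Sigma$ in $L^2(0,T;L(H_0,H))$. Thus $f_n\to f$ weakly in $L^2(0,T;H)$, hence weakly in $L^2(0,T;V)$. It follows that $u\in\cS(h)$.

\textbf{Step 2.} Assume (C2), and put $z_n=u_n-u$. For each $t$, $z_n(t)\to0$ weakly in $V$. The set $u([0,T])$ is compact in $V$ by Lemma \ref{ens}, so $((z_n(t),u(t)))\to0$ uniformly in $t$. Write $\|z_n\|^2=\|u_n\|^2-\|u\|^2-2((z_n,u))$, and use \eqref{bal} and $\cE_{\nu_n}(u_n,h_n)\to0$. Uniformly in $t$, we obtain
\[
\|z_n(t)\|^2\le o(1)+2\int_0^t\Big[((f_n-f,u))+((\Sigma h_n,z_n))+(((\Sigma_n-\Sigma)h_n,z_n))\Big]ds .
\]
The integral of the first term tends to $0$ for each $t$, and uniformly by equicontinuity. For the second term, $\Sigma(s):H_0\to V$ is compact, so its adjoint satisfies $|\Sigma(s)^*z_n(s)|_0\to0$, boundedly. The integral is at most $\sqrt M\,\|\Sigma^*z_n\|_{L^2(0,T;H_0)}$, which tends to $0$.

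Let $\delta(t)=\limsup_n\sup_{s\le t}\|z_n(s)\|^2$. The Cauchy--Schwarz inequality, Fatou's lemma and (C2) give
\[
\delta(t)^2\le4M\limsup_n\int_0^t|\Sigma_n-\Sigma|^2_{L(H_0,V)}\|z_n\|^2ds\le4MK^2\int_0^t\delta(s)^2ds .
\]
Since $\delta$ is bounded, $\delta=0$.
\end{proof}

\begin{theorem}\label{uniq}
For every $h\in S_M$, the set $\cS(h)$ is not empty. Under {\rm(Y$\Theta$)} it contains an element $u$ such that
\begin{equation}\label{Yb}
\sup_{t\le T}\|u(t)\|_{H^{1,q}}\le C_M\,q\,\Theta(q),\qquad 2\le q<\infty .
\end{equation}
If moreover \eqref{Osg} holds, then $\cS(h)=\{u\}$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} (Existence) Solve \eqref{ctrl} with $\e=0$ and with $\s_0$ in place of $\s_\nu$. By Propositions \ref{apV} and \ref{cpt}, the solutions $v^\nu$ converge along a subsequence to some $u\in\cS(h)$.

Assume (Y$\Theta$). The vorticity $\xi^\nu=\curl v^\nu$ belongs to $L^2(0,T;H^1_0)$, hence to $L^2(0,T;L^q)$. The standard $L^q$ estimate for advection--diffusion equations with zero boundary values yields
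\[
\|\xi^\nu(t)\|_q\le K\Theta(q)+K\int_0^t\big[C_M\Theta(q)+\|\xi^\nu\|_q\big]|h|_0\,ds .
\]
So $\|\xi^\nu(t)\|_q\le C_M\Theta(q)$, and \eqref{Yb} follows from \eqref{CZ}.

\textbf{Step 2.} (Uniqueness) We follow \cite{Y95}. Let $v\in\cS(h)$, $z=u-v$ and $y=|z|_H^2$. By \eqref{B}, (C1)(i) and H\"older's inequality, for every $q\geq2$,
\[
y'\le2\|\nabla u\|_q\,|z|_H^{2-4/q}\|z\|_4^{4/q}+2K|h|_0\,y\le Cq\Theta(q)\,y^{1-2/q}+2K|h|_0\,y .
\]
Where $0<y\le e^{-2}$, choose $q=\log(1/y)$. This function $q(t)$ satisfies $-q'\le C(1+|h|_0)\,q\,\Theta(q)$. By \eqref{Osg} it cannot come down from $+\infty$ in finite time. Since $y(0)=0$, we get $y=0$.
\end{proof}

\section{A priori bounds of the stochastic controlled equation in $H^{1,q}$}\label{s4}

The following bound is the analogue of \cite[Proposition 4.1]{BM} for independent parameters $\e$ and $\nu$.

\begin{proposition}\label{apq}
Assume {\rm(C1)} and {\rm(C3q)} for some $q\in(2,\infty)$. Then the solution of \eqref{ctrl} satisfies
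$\EE\sup_{t\le T}\|u(t)\|^2_{H^{1,q}}\le C_{M,q}$, uniformly in $\nu$, $\e$ and $h\in\mathcal A_M$.
\end{proposition}

\begin{proof}
Let $\xi=\curl u$, and let $\gamma(t)$ be the left side of (C3q) at $(t,u(t))$. Since $D(A)\subset H^{1,q}$, we have $\gamma\in L^2(0,T)$ a.s. For $L\ge1$, define $\varphi_L$ by
\[
\varphi_L(0)=\varphi_L'(0)=0,\qquad \varphi_L''(s)=q(q-1)\min(|s|,L)^{q-2}.
\]
Then $\varphi_L(s)\uparrow|s|^q$. Moreover $|\varphi_L'|\le C\varphi_L^{1-1/q}$ and $\varphi_L''\le C\varphi_L^{1-2/q}$, with $C$ independent of $L$.

As $\varphi_L''$ is bounded and $\xi\in C([0,T];L^2)\cap L^2(0,T;H^1_0)$, It\^o's formula applies to $\int_D\varphi_L(\xi)$; see \cite{Kr}. The transport term vanishes and the viscous term is nonpositive. Set $Z=(1+\int_D\varphi_L(\xi))^{2/q}$. H\"older's inequality and the concavity of $y\mapsto y^{2/q}$ give
\[
Z(t)\le Z(0)+C\int_0^t\big(Z^{1/2}\gamma|h|_0+\gamma^2\big)ds+\tilde{\mathcal M}(t),
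\]
where $\tilde{\mathcal M}$ is a local martingale with $d\langle\tilde{\mathcal M}\rangle\le CZ\gamma^2dt$.

Let $\tau_R$ be the first time at which $\int_0^t\gamma^2ds=R$. After a further localization of $Z$, the inequalities of Davis and Young give
\[
\EE\sup_{s\le t\wedge\tau_R}Z(s)\le C_{M,q}\Big(1+\EE\int_0^{t\wedge\tau_R}\gamma^2ds\Big)<\infty .
\]
Letting $L\to\infty$, we may replace $Z$ by $\|\xi\|_q^2$. Now $\gamma^2\le C(1+|u|_H^2+\|\xi\|_q^2)$ by (C3q) and \eqref{CZ}. Proposition \ref{apV} and Gronwall's lemma give a bound independent of $R$, and we let $R\to\infty$.
\end{proof}

\section{Large deviations}\label{s5}

The family $(u^\nu)$ satisfies an LDP in a space $\cX$ with rate function $I$ if
\[
\limsup_{\nu\to0}\e_\nu\log\PP(u^\nu\in F)\le-\inf_FI,\qquad
\liminf_{\nu\to0}\e_\nu\log\PP(u^\nu\in G)\ge-\inf_GI
\]
for all closed sets $F$ (upper bound) and all open sets $G$ (lower bound). The function $I$ is good if its level sets are compact. With $\inf\emptyset=\infty$, set
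\begin{equation}\label{rate}
I(u)=\inf\Big\{\frac12\int_0^T|h|_0^2\,dt\ :\ u\in\cS(h)\Big\}.
\end{equation}

\begin{theorem}\label{LDP}
Assume {\rm(C1)}, and {\rm(Y$\Theta$)} for a function $\Theta$ which satisfies \eqref{Osg}. Then $(u^\nu)$ satisfies an LDP with the good rate function \eqref{rate} in each of the following spaces:
\begin{enumerate}
\item[(i)] $\cX=C([0,T];H^{s,2})$, for $0\le s<1$;
\item[(ii)] $\cX=C([0,T];V)$, if {\rm(C2)} holds;
\item[(iii)] $\cX=C([0,T];H^{1,r})$, for $2\le r<q$, if {\rm(C2)} and {\rm(C3q)} hold.
\end{enumerate}
In cases {\rm(i)} and {\rm(ii)}, $I$ is good and the upper bound holds even without {\rm(Y$\Theta$)}.
\end{theorem}

Let $E=V$ in cases (i) and (ii), and $E=H^{1,q}$ in case (iii). Proposition \ref{cpt}, together with interpolation between $V$ and $H^{1,q}$ in case (iii), gives the following property.
\begin{enumerate}
\item[$(*)$] If in Proposition \ref{cpt} the sequence $(u_n)$ is also bounded in $L^\infty(0,T;E)$, then a subsequence converges in $\cX$ to an element of $\cS(h)$.
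\end{enumerate}
By Propositions \ref{apV} and \ref{apq}, $u^\nu_h$ has paths in $\cX$, and
\begin{equation}\label{prob}
\sup_\nu\sup_{h\in\mathcal A_M}\EE\sup_{t\le T}\|u^\nu_h(t)\|_E^2<\infty,\qquad
\lim_{\nu\to0}\sup_{h\in\mathcal A_M}\EE\,\cE_\nu(u^\nu_h,h)=0 .
\end{equation}

\begin{proposition}\label{good}
The function $I$ is good on $\cX$.
\end{proposition}

\begin{proof}
Let $I(u_n)\le m$. Choose $h_n$ with $u_n\in\cS(h_n)$ and $\frac12\int|h_n|_0^2\le m+1/n$. By Lemma \ref{ens}, and Theorem \ref{uniq} in case (iii), $(u_n)$ is bounded in $L^\infty(0,T;E)$ and $\cE_0(u_n,h_n)=0$. Along a subsequence, $h_n\to h$ weakly, and by $(*)$, $u_n\to u\in\cS(h)$ in $\cX$. Then $I(u)\le\frac12\int|h|_0^2\le m$.
\end{proof}

\begin{proposition}\label{Lap}
Let $\Phi$ be bounded and continuous on $\cX$, and $a_\nu=-\e_\nu\log\EE\exp(-\Phi(u^\nu)/\e_\nu)$. Then $\liminf a_\nu\ge\inf(\Phi+I)$. If every $\cS(h)$ is a singleton, then also $\limsup a_\nu\le\inf(\Phi+I)$.
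\end{proposition}

\begin{proof}
The variational representation of Budhiraja and Dupuis \cite{BD}, Girsanov's theorem and pathwise uniqueness give
\begin{equation}\label{var}
a_\nu=\inf_{M>0}\ \inf_{h\in\mathcal A_M}\EE\Big[\frac12\int_0^T|h|_0^2\,dt+\Phi(u^\nu_h)\Big].
\end{equation}
Fix $\delta\in(0,1)$. A $\delta$-optimal control satisfies $\EE\int|h|_0^2\le4\|\Phi\|_\infty+2$. Switching it off when $\int_0^t|h|_0^2$ reaches $M$ changes $u_h^\nu$ with probability at most $(4\|\Phi\|_\infty+2)/M$. Hence, for some $M$ independent of $\nu$, there are $2\delta$-optimal controls $h_\nu\in\mathcal A_M$.

For each $R$ there is $\eta>0$ with the following property. If $\nu\le\eta$, $h\in S_M$, $\sup_t\|u(t)\|_E\le R$ and $\cE_\nu(u,h)\le\eta$, then
\[
\frac12\int_0^T|h|_0^2\,dt+\Phi(u)\ge\inf(\Phi+I)-\delta .
\]
Indeed, a sequence of counterexamples would contradict $(*)$ and the weak lower semicontinuity of $\int|h|_0^2$. By \eqref{prob}, the pair $(u^\nu_{h_\nu},h_\nu)$ meets these requirements outside an event of probability $CR^{-2}+o(1)$. Letting $\nu\to0$, $R\to\infty$ and $\delta\to0$ proves the first claim.

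Now let $h$ be deterministic, with $\cS(h)=\{u\}$. The same argument by contradiction shows that $u^\nu_h\to u$ in $\cX$, in probability. By \eqref{var}, $\limsup a_\nu\le\frac12\int|h|_0^2+\Phi(u)$. Taking the infimum over $h$ proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LDP}]
For a good rate function on a Polish space, the two inequalities of Proposition \ref{Lap} imply respectively the upper and the lower bound; see \cite[Theorem 1.2.3 and its proof]{DE}. Theorem \ref{uniq} provides the uniqueness required for the second one.
\end{proof}

\begin{remark}
The topologies in Theorem \ref{LDP} are optimal in the following senses. Let $D$ be the disc.

(a) One cannot take $r=\infty$. For $\s_\nu=0$ and $\zeta=x^\perp$, the Euler vorticity equals $2$, whereas $\curl u^\nu(t)$ vanishes on $\partial D$ for $t>0$. Nor can one take $s>1$, since $\zeta$ need not belong to $H^{s,2}$.

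(b) Condition (C2) cannot be dropped from (ii). Take $\zeta=0$, $H_0=\RR$ and $\s_0=0$. Let $\s_\nu$ be a circular eigenfield of $A$ with $\|\s_\nu\|=1$ and eigenvalue $\lambda_\nu$, where $\lambda_\nu\to\infty$ and $\nu\lambda_\nu\to0$. Then (C1) holds and $u^\nu(t)=\sqrt{\e_\nu}\int_0^te^{-\nu\lambda_\nu(t-s)}dW_s\,\s_\nu$. So $\e_\nu\log\PP(\|u^\nu(T)\|\ge1)\to-1/(2T)$, although $I(u)=\infty$ for all $u\ne0$.
\end{remark}

\section{Sharpness of the Osgood condition}\label{s6}

In this section $D$ is the unit disc, $\zeta=0$ and $H_0=\RR$, so that the coefficients take their values in $H$. The time $T>0$ and the function $\e_\nu$ are arbitrary.

\begin{theorem}\label{fail}
Let $\Theta$ be nondecreasing, with $\int_2^\infty dq/(q\Theta(q))<\infty$. There is $\s_0\in C([0,T]\times H;V)$ which satisfies, for all $t$, $u,v\in V$ and $q\in[2,\infty)$,
\begin{equation}\label{class}
\begin{gathered}
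|\s_0(t,u)-\s_0(t,v)|_H\le K|u-v|_H,\qquad \|\s_0(t,u)-\s_0(t,v)\|\le K\|u-v\|,\\
\|\curl\s_0(t,u)\|_q\le K\Theta(q),
\end{gathered}
\end{equation}
and which has the following properties.
\begin{enumerate}
\item[(a)] If $\s_\nu=\s_0$ for all $\nu$, there is an open set $G\subset L^2(0,T;H)$ such that $\inf_GI\le T/2$ and $\PP(u^\nu\in G)=0$ for every $\nu$.
\item[(b)] There are coefficients $\s_\nu$ which satisfy \eqref{class} uniformly, with $\sup_{t,u}\|\s_\nu-\s_0\|_{H^{1,q}}\to0$ for every $q<\infty$, such that $(u^\nu)$ satisfies no LDP in $L^2(0,T;H)$, whatever the rate function.
\end{enumerate}
\end{theorem}

These coefficients satisfy (C1), (C2), (Y$\Theta$), and (C3q) for every $q$. An LDP in any space of Theorem \ref{LDP} would imply one in $L^2(0,T;H)$. Hence \emph{the LDP holds for all data of class $\Theta$ if and only if \eqref{Osg} holds}.

The idea of the proof is as follows. Near the hyperbolic point of a stationary flow, a wave packet at scale $e^{-\ell}$ is amplified by a factor of about $e^{\ell/2}$ in a time of order $1/\theta(\ell)$, where $\theta$ is a regular minorant of $\Theta$. This is enough for a Lipschitz feedback to create the next packet and erase the previous one. If $\ell$ runs through a geometric sequence, the total time is finite. The resulting path breaks a symmetry which the viscous solution must keep.

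\subsection{A stationary flow}
Let $D_+=D\cap\{x_1>0,\ x_2>0\}$. The following lemma is proved in Subsection \ref{App1}.

\begin{lemma}\label{base}
There is a nondecreasing function $\theta\geq 1$ such that, for $q\ge2$,
\[
\theta(q)\le\Theta(q),\qquad \theta(q)\le Cq,\qquad \theta(2q)\le C\theta(q),\qquad \int_2^\infty\frac{dq}{q\theta(q)}<\infty .
\]
There is also a field $U=\nabla^\perp\psi\in H$, with $\psi$ odd in $x_1$ and in $x_2$ and smooth in $D_+$, which has the following properties.
\begin{enumerate}
\item[(i)] $B(U,U)=0$ and $\|\curl U\|_q\le C\theta(q)$. There are fields $U_m$ with the same symmetries and the same two properties, uniformly in $m$, such that $\curl U_m\in L^\infty$ and $U_m\to U$ in every $H^{1,q}$ and in $C^\infty_{\rm loc}(D_+)$.
\item[(ii)] For small $\rho=e^{-\ell}$, on the set $D_+\cap\{\psi\ge\rho^3\}$ we have $|\nabla U|\le C\ell\theta(\ell)$ and $|\nabla^jU|\le\rho^{-C_j}$ for every $j$.
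\item[(iii)] For small $\rho=e^{-\ell}$, we have $\rho^2/7\le\psi(\rho,\rho)\le C\ell^2\rho^2$. Let $X$ be the trajectory of $U$ with $X(0)=(\rho,\rho)$. There are $s_0>0$, independent of $\rho$, and $\tau\in[c/\theta(\ell),C/\theta(\ell)]$ such that $|U(X(s))|\ge\rho$ for $|s|\le s_0$, and
\[
|U(X(0))|\le C\ell^2\rho,\qquad \sqrt\rho\le|U(X(-\tau))|\le C\ell^2\sqrt\rho .
\]
\end{enumerate}
\end{lemma}

\subsection{Wave packets}
We shall fix first a large integer $N$, and then a large number $\ell_0$. For $k\ge0$ set
\[
\ell_k=\ell_0\Big(1+\frac1{8N}\Big)^k,\qquad \rho_k=e^{-\ell_k},\qquad a_k=\rho_k^N .
\]
Let $\tau_k$ be the time given by Lemma \ref{base}(iii) for $\rho_k$. Then
\[
\sum_k\tau_k\le C_N\int_{\ell_0/2}^\infty\frac{dq}{q\theta(q)}<\frac T2
\]
for $\ell_0$ large. Put $t_{-1}=t_0=T$ and $t_{k+1}=t_k-\tau_k$, so that $t_k\downarrow t_\infty>T/2$. The $k$-th packet will live on $J_k=[t_{k+1},t_{k-1}]$, an interval of length at most $C/\theta(\ell_k)$.

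In this subsection $k$ is fixed and is omitted from $\ell,\rho,a$ and from the fields. The constants $C,C_j$ do not depend on $k$ or $N$. We write $x\lesssim y$ for $x\le C\ell^Cy$, and $x\approx y$ if also $y\lesssim x$. Let
\[
D_t=\partial_t+U\cdot\nabla,\qquad \cL w=D_tw+w\cdot\nabla U .
\]
Let $X(t)$ be the trajectory of $U$ with $X(t_k)=(\rho,\rho)$, and let $\kappa(t)=|U(X(t))|$. We have $|\kappa'|\le C\ell^2\kappa$, so Lemma \ref{base} gives
\begin{equation}\label{speed}
\rho\le\kappa\le C\ \text{ on }J_k,\qquad \kappa(t_{k+1})\approx\sqrt\rho,\qquad \kappa(t)\approx\rho\ \text{ if }|t-t_k|\le8\ell^{-3}.
\end{equation}

\textbf{The envelope.} The set $D_+\cap\{\psi\ge\rho^3\}$ is invariant under the flow of $U$. For times up to $C/\theta(\ell)$, Lemma \ref{base}(ii) bounds the first derivatives of the flow on this set by $e^{C\ell}=\rho^{-C}$. The variational equations then bound its derivatives of order $j$ by $\rho^{-C_j}$. Fix a nonzero radial function $\chi_0\in C_c^\infty(\RR^2)$, and define $\chi$ on $J_k$ by
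\[
D_t\chi=0,\qquad \chi(t_{k+1},x)=\chi_0\big(\rho^{-b}(x-X(t_{k+1}))\big).
\]
The constant $b$, independent of $k$ and $N$, is chosen so large that $\chi(t)$ is supported within distance $\rho^4$ of $X(t)$. On this support,
\[
\kappa(t)/2\le|U|\le2\kappa(t),\qquad \rho^2/8\le\psi\le C\ell^2\rho^2 .
\]
The second property shows that the supports for different values of $k$ are disjoint when $\ell_0$ is large.

\textbf{Oscillating fields.} Call a smooth function $\eta(t,x)$ \emph{tame} if it is supported in the support of $\chi$ and its space-time derivatives of each order $j\ge0$ are bounded by $\rho^{-C_j}$. The function $\chi$ is tame. Tameness is preserved by differentiation, and by multiplication by $U$, by $|U|^{-2}$ or by a tame function. Denote by $\cO(\delta)$ the sums of a bounded number of terms $\delta\,\eta\,e^{ij\psi/a}$, with $\eta$ tame and $j\in\{-2,\dots,2\}$. Then
\begin{equation}\label{R1}
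F\in\cO(\delta)\quad\Longrightarrow\quad\|F\|_\infty+a\|\nabla F\|_\infty\le\delta\rho^{-C}.
\end{equation}
Since $D_t\psi=0$, the operator $\cL$ preserves $\cO(\delta)$. Since $\nabla^\perp\psi\cdot\nabla\psi=0$,
\begin{equation}\label{R2}
\phi\in\cO(\delta),\ F\in\cO(\delta')\quad\Longrightarrow\quad\nabla^\perp\phi\cdot\nabla F\in\cO(\delta\delta'/a),
\end{equation}
provided that $\phi$ and $F$ contain only harmonics with $|j|\le1$, as will always be the case.

For a tame function $\eta$ with $D_t\eta=0$, define
\[
P[\eta]=\nabla^\perp\big(a\,\eta\,|U|^{-2}e^{i\psi/a}\big)=i\eta\,\frac{U}{|U|^2}\,e^{i\psi/a}+\cO(a).
\]
We claim that
\begin{equation}\label{WKB}
\cL P[\eta]\in\cO(a)\quad\text{up to a gradient}.
\end{equation}
Indeed, $\cL$ maps the leading term to $i\eta e^{i\psi/a}\big[D_t(U/|U|^2)+|U|^{-2}D_tU\big]$. The scalar product of the bracket with $U$ equals $D_t(U\cdot U/|U|^2)=0$. So this expression has the form $\tilde\eta\,e^{i\psi/a}\nabla\psi$ with $\tilde\eta$ tame, and it equals $\nabla(-ia\tilde\eta e^{i\psi/a})+\cO(a)$.

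Let $\eta_1=\chi\,\nabla^\perp\chi\cdot\nabla\psi=-\chi\,U\cdot\nabla\chi$. As $D_t$ commutes with $U\cdot\nabla$, we have $D_t\eta_1=0$. Set
\[
Z=a\operatorname{Re}P[\chi],\qquad p=a^2\operatorname{Im}P[\eta_1]=a^2\eta_1\frac{U}{|U|^2}\cos\frac\psi a+\cO(a^3).
\]
Differentiating the phase gives
\begin{equation}\label{res}
\curl Z=-\chi\cos(\psi/a)+\cO(a),\qquad a^2\,\nabla^\perp\chi\cdot\nabla Z=-p+\cO(a^3).
\end{equation}

\begin{lemma}\label{size}
Let $\fm_k(t)=\rho^{2N+1/2}/\kappa(t)$ and $\fn_k=\rho^{N+1/2}$. If $N$ is large, then for $t\in J_k$ and $u\in V$,
\[
|p|_H\approx\fm_k,\qquad \|p\|\lesssim\fn_k,\qquad \frac{|(u,p)|}{|p|_H^2}\lesssim\min\Big(\frac{|u|_H}{\fm_k},\frac{\|u\|}{\fn_k}\Big).
\]
\end{lemma}

\begin{proof}
The norm $\|\eta_1(t)\|_2$ does not depend on $t$. At time $t_{k+1}$, the field $U$ is constant on the support of $\chi$ up to a relative error $o(1)$. By scaling, $\|\eta_1\|_2$ is comparable to $\kappa(t_{k+1})\|\chi_0\partial_1\chi_0\|_2$, so $\|\eta_1\|_2\approx\sqrt\rho$. One integration by parts bounds $\int\eta_1^2|U|^{-2}\cos(2\psi/a)$ by $a\rho^{-C}$. For $N$ large this gives $|p|_H\approx a^2\sqrt\rho/\kappa=\fm_k$.

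Next, $\curl p=-a\eta_1\sin(\psi/a)+\cO(a^2)$, whence $\|p\|\lesssim a\sqrt\rho=\fn_k$. Finally, $p=\nabla^\perp\phi$ with $\|\phi\|_2\lesssim a^3\sqrt\rho/\kappa^2=\fm_k^2/\fn_k$, and $(u,p)=-(\curl u,\phi)$.
\end{proof}

\textbf{Creation and removal.} Call $[t_{k+1},t_{k+1}+\ell^{-3}]$ the \emph{creation window} of the packet. For $k\ge1$, call $[t_{k-1}-\ell^{-3},t_{k-1}]$ its \emph{removal window}. Both are much shorter than $\tau_k$ and $\tau_{k\pm1}$, which are at least $c/\ell$.

Fix $\alpha_0\in C_c^\infty(0,1)$ with $\int\alpha_0^2=1$, and let $\alpha(t)=\alpha_0(\ell^3(t-t_{k+1}))$. Let $\beta(t)=\ell^3\int_{t_{k+1}}^t\alpha^2ds$ before the removal window, so that $\beta=1$ between the windows. In the removal window let $\beta$ decrease smoothly, with $|\beta^{(j)}|\le C_j\ell^{3j}$, and vanish near $t_{k-1}$. For $k=0$ there is no removal. Define
\[
z=\ell^{-4}\alpha Z,\qquad v=\ell^7a^2\alpha\,\nabla^\perp\chi,\qquad w=v+\beta p,
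\]
extended by $0$ outside $J_k$. These fields are smooth, divergence free and compactly supported in $D_+$.

The packet $p$ is produced by the interaction of the slowly varying field $v$ with the auxiliary wave $z$. Forcing $p$ directly would not be compatible with a Lipschitz bound in $V$. Set
\[
f_k=\Pi(\cL z+z\cdot\nabla z),\qquad g_k=\Pi(\cL w+z\cdot\nabla w+w\cdot\nabla z+w\cdot\nabla w).
\]
Then $U+z+w$ solves the Euler equation with force $f_k+g_k$.

We have $z\in\cO(a)$ and $w\in\cO(a^2)$. The stream functions of $z$ and $w$ are in $\cO(a^2)$, and that of $p$ is in $\cO(a^3)$. By \eqref{R2}, $z\cdot\nabla z\in\cO(a^2)$, while $z\cdot\nabla w$, $\beta p\cdot\nabla z$ and $w\cdot\nabla w$ are in $\cO(a^3)$. By \eqref{res}, $v\cdot\nabla z=-\ell^3\alpha^2p+\cO(a^3)$, which cancels $\beta'p$ in the creation window. Together with \eqref{WKB} this yields
\begin{equation}\label{fg}
f_k=\Pi\big(\ell^{-4}\alpha'Z+\cO(a^2)\big),\qquad g_k=\Pi\big(\cL v+1_{\rm removal}\,\beta'p+r_k\big),\quad r_k\in\cO(a^3).
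\end{equation}
In the creation window the flow has bounded derivative, so $\|\nabla\chi\|_2\le C$. Also $|\cL\nabla^\perp\chi|\le2|\nabla U||\nabla\chi|$, and $a^{-2}\cL v$ is tame. Hence
\begin{equation}\label{err}
\begin{gathered}
|\Pi\cL v|_H\lesssim\rho^{2N},\qquad \|\Pi\cL v\|\le\rho^{2N-C},\\
|\Pi r_k|_H\le\rho^{3N-C},\qquad \|\Pi r_k\|\le\rho^{2N-C}.
\end{gathered}
\end{equation}
For $N$ large, \eqref{R1}, \eqref{res} and \eqref{fg} also give
\begin{equation}\label{small}
\|\curl z\|_\infty+\|\curl w\|_\infty+\|\curl f_k\|_\infty+\|\curl g_k\|_\infty\le C/\ell_k .
\end{equation}

\subsection{The feedback}
We restore the index $k$, and set $g=\sum_kg_k$. On $[t_{k+1},t_k]$ we have $g=g_k+g_{k+1}$. This interval begins with the creation window of packet $k$ and ends with the removal window of packet $k+1$.

\begin{lemma}\label{dom}
Let $N$ and then $\ell_0$ be large, and let $t\in[t_{k+1},t_k]$. Then
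\[
|g(t)|_H\le\rho_k^{1/9}\,\fm_j(t),\qquad \|g(t)\|\le\rho_k^{1/9}\,\fn_j
\]
for $j=k$ if $t$ is outside the creation window of packet $k$, and for $j=k+1$ if $t$ is outside the removal window of packet $k+1$.
\end{lemma}

\begin{proof}
Write $\rho=\rho_k$, so that $\rho_{k+1}=\rho^{1+1/(8N)}$. By \eqref{speed}, on the whole interval and for $j\in\{k,k+1\}$,
\[
\fm_j\gtrsim\rho^{2N+1},\qquad \fn_j\ge\rho^{N+1},\qquad \fm_{k+1}\le\rho^{2N-5/16},\qquad \fn_{k+1}\le\rho^{N+5/8}.
\]
Take $N\ge C+2$, with $C$ as in \eqref{err}. Then $\Pi r_k$ and $\Pi r_{k+1}$ are $\lesssim\rho\,\fm_j$ in $H$ and $\lesssim\rho\,\fn_j$ in $V$, for both values of $j$. Outside the two windows there is no other term.

In the creation window of packet $k$, the time $t$ is within $8\ell_{k+1}^{-3}$ of $t_{k+1}$. So \eqref{speed} gives $\fm_{k+1}\approx\rho_{k+1}^{2N-1/2}\ge\rho^{2N-1/4}$. By \eqref{err},
\[
|\Pi\cL v_k|_H\lesssim\rho^{1/4}\fm_{k+1},\qquad \|\Pi\cL v_k\|\le\rho\,\fn_{k+1}.
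\]
In the removal window of packet $k+1$, we have $\fm_k\approx\rho^{2N-1/2}$. By Lemma \ref{size},
\[
|\beta_{k+1}'p_{k+1}|_H\lesssim\rho^{3/16}\fm_k,\qquad \|\beta_{k+1}'p_{k+1}\|\lesssim\rho^{1/8}\fn_k .
\]
The powers of $\ell_k$ are absorbed when $\ell_0$ is large.
\end{proof}

Let $\cR u(x)=-u(-x)$. This rotation is an isometry of $H$ and $V$, commutes with $A$ and $B$, and fixes $U$ and $U_m$. Choose a continuous partition of unity $(\vartheta_j)_{j\ge0}$ of $(t_\infty,T]$ as follows. On $[t_{k+1},t_k]$ we require $\vartheta_k+\vartheta_{k+1}=1$, with $\vartheta_k=0$ on the first third and $\vartheta_k=1$ on the last third. Then $w_j=p_j$ wherever $\vartheta_j\ne0$. Define
\[
\Gamma(t,u)=\sum_j\vartheta_j(t)\min\Big(1,\frac{|(u-\cR u,p_j(t))|}{|p_j(t)|_H^2}\Big),
\]
with $\Gamma=0$ for $t\le t_\infty$. Let $\mu$ be smooth, with $\mu(0)=0$ and $\mu=1$ on $[T/2,T]$. Finally set
\begin{equation}\label{sigma}
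f=\mu'U+\sum_k(f_k+\cR f_k),\qquad \s_0(t,u)=f(t)+\Gamma(t,u)\,g(t).
\end{equation}
Lemmas \ref{size} and \ref{dom} give the two Lipschitz bounds in \eqref{class}. The third bound follows from $0\le\Gamma\le1$, \eqref{small} and Lemma \ref{base}(i). Continuity, including at $t_\infty$, follows from \eqref{small} and \eqref{CZ}.

\subsection{Proof of Theorem \ref{fail}}
Consider the continuous linear functional on $L^2(0,T;H)$
\[
\Xi(u)=\int_0^T(u-\cR u,w_0)\,dt,\qquad\text{and let}\quad c_0=\int_0^T|w_0|_H^2\,dt>0 .
\]

\textbf{Part (a).} Let $y_k=z_k+\cR z_k+w_k$ and $\bar u=\mu U+\sum_ky_k$. The $y_k$ have disjoint supports, and $\cR z_k$ is supported in $-D_+$. By \eqref{small}, $\bar u\in C([0,T];V)$. By the definition of $f_k$ and $g_k$,
\[
\partial_t\bar u+B(\bar u,\bar u)=f+g,\qquad \bar u(0)=0 .
\]
Where $\vartheta_j\neq0$ we have $(\bar u-\cR\bar u,p_j)=(w_j,p_j)=|p_j|_H^2$. So $\Gamma(t,\bar u(t))=1$ for $t>t_\infty$, and $\bar u\in\cS(h)$ with $h\equiv1$. Thus $I(\bar u)\le T/2$ and $\Xi(\bar u)=c_0$.

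On the other hand, let $\tilde u$ solve the Navier--Stokes equation with the additive noise $\sqrt{\e_\nu}f(t)\,dW$ and initial datum $0$. Since $\cR f=f$, uniqueness gives $\cR\tilde u=\tilde u$, so $\Gamma(t,\tilde u)=0$. Hence $\tilde u$ also solves the equation with coefficient $\s_0$, that is, $u^\nu=\tilde u$. Therefore $\Xi(u^\nu)=0$ a.s., and we take $G=\{\Xi>0\}$.

\textbf{Part (b).} For $n\ge2$, let $Y_n=\sum_{k\le n}y_k$ and $\bar u_n=\mu U_m+Y_n$, where $m=m(n)$ is chosen below. Define
\[
d_n=\partial_t\bar u_n+B(\bar u_n,\bar u_n)-\s_0(t,\bar u_n),\qquad \s^{(n)}(t,u)=\s_0(t,u)+d_n(t).
\]
Then $\bar u_n$ solves \eqref{skel} with coefficient $\s^{(n)}$ and $h\equiv1$, and $\Xi(\bar u_n)=c_0$. Explicitly,
\begin{align*}
d_n={}&\mu'(U_m-U)+\big[B(U_m-U,Y_n)+B(Y_n,U_m-U)\big]\\
&-\sum_{k>n}(f_k+\cR f_k)+\Big[\sum_{k\le n}g_k-\Gamma(t,\bar u_n)g\Big].
\end{align*}
The last bracket vanishes for $t\ge t_n$, and for $t<t_n$ it involves only the $g_k$ with $k\ge n$. So the curl of the second line is bounded by $C/\ell_n$. The field $Y_n$ is smooth and compactly supported in $D_+\cup(-D_+)$. By Lemma \ref{base}(i), we can choose $m$ so that $\|U_m-U\|_{H^{1,n}}\le1/n$ and the curl of the first bracket is bounded by $1/n$.

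With this choice, $d_n\to0$ in $C([0,T];H^{1,q})$ for every $q<\infty$. Moreover, $\s^{(n)}-\mu'U_m$ has a bounded curl, uniformly in $n$, $t$ and $u$. So the $\s^{(n)}$ satisfy \eqref{class} uniformly, and each of them satisfies (Y$\Theta$) with a constant function $\Theta$.

Apply Theorem \ref{LDP}(i) to the fixed coefficient $\s^{(n)}$. It shows that the corresponding solutions satisfy
\begin{equation}\label{reach}
\e_\nu\log\PP\big(\Xi(u^\nu)>c_0/2\big)\ge-T
\end{equation}
for all small $\nu$. Choose $\nu_n\downarrow0$ such that \eqref{reach} holds for $\s^{(n)}$ at $\nu=\nu_n$. Set $\s_{\nu_n}=\s^{(n)}$, and $\s_\nu=\s_0$ for all other $\nu$.

Suppose that an LDP holds with some rate function $\tilde I$. By part (a), the open set $\{\Xi>0\}$ has probability zero for $\nu\notin\{\nu_n\}$. The lower bound forces $\tilde I=\infty$ on this set. The upper bound for the closed set $\{\Xi\ge c_0/2\}$ then contradicts \eqref{reach}. \qed

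\section{Appendix}

\subsection{Proof of Lemma \ref{base}}\label{App1}

\textbf{Step 1.} (The function $\theta$) Extend $\Theta$ by $\Theta(2)$ to $(-\infty,2)$. Let $\theta_0(q)=q/\int_0^q\Theta^{-1}$ for $q>0$, and $\theta_0=\Theta(2)$ otherwise. Then $\theta_0\le\Theta$, $\theta_0$ is nondecreasing, and $\theta_0(q)/q$ is nonincreasing for $q>0$. By Fubini's theorem,
\[
\int_2^\infty\frac{dq}{q\theta_0(q)}=\int_0^\infty\frac{ds}{\max(s,2)\,\Theta(s)}<\infty .
\]
Let $\theta$ be the convolution of $\theta_0$ with a smooth probability density supported in $[0,1]$. Then $\theta_0(q-1)\le\theta(q)\le\theta_0(q)$, so $\theta$ has the stated properties. Moreover $|\theta^{(j)}(y)|\le C_j(1+|y|)$, and
\begin{equation}\label{theta}
\theta(y)\le C\theta(q)(1+y/q),\qquad y\ge0,\ q\ge1 .
\end{equation}

\textbf{Step 2.} (Proof of (i)) Let $F(s)=\theta(\log(1/s))$ for $s>0$. This function is smooth, nonincreasing and at least $1$. By Schauder's fixed point theorem, there is a solution of
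\[
-\Delta\psi_m=F(\psi_m^++1/m)\ \text{ in }D_+,\qquad \psi_m=0\ \text{ on }\partial D_+ .
\]
The function $\underline\psi=\frac16x_1x_2(1-|x|^2)$ satisfies $-\Delta\underline\psi=2x_1x_2\le1$. Hence $\psi_m\ge\underline\psi$ and $0<-\Delta\psi_m\le F(\underline\psi)$ in $D_+$. By \eqref{theta} and the bound $\|\log\underline\psi\|_{L^q(D_+)}\le Cq$, we have $\|F(\underline\psi)\|_{L^q(D_+)}\le C\theta(q)$.

Extend $\psi_m$ to $D$ as an odd function of each variable, and let $U_m=\nabla^\perp\psi_m$. Its curl is bounded, and its $L^q$ norm is at most $C\theta(q)$. The field $\Delta\psi_m\nabla\psi_m$ is the gradient of a Lipschitz function of $|\psi_m|$, so $B(U_m,U_m)=0$.

Along a subsequence, $\psi_m\to\psi$ in $C^1(\bar D)$. Dominated convergence and elliptic regularity give convergence in every $W^{2,q}(D)$ and in $C^\infty_{\rm loc}(D_+)$. This proves (i). We also have $-\Delta\psi=F(\psi)$ and $\psi\ge\underline\psi$ in $D_+$.

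\textbf{Step 3.} (Proof of (ii)) The function $\psi$ is Lipschitz and vanishes on $\partial D_+$. So a ball of radius $c\rho^3$ around a point of $D_+\cap\{\psi\ge\rho^3\}$ lies in $D_+\cap\{\psi\ge\rho^3/2\}$. Since $|F^{(j)}(s)|\le C_js^{-j-1}$ on the range of $\psi$, interior elliptic estimates give $|\nabla^jU|\le\rho^{-C_j}$ on half of this ball.

Now compare $\nabla U(x)$ with its average over a ball of radius $r=\rho^{C_2+4}$. This gives $|\nabla U(x)|\le r^{-2/q}\|\nabla U\|_q+1$. With $q=\ell$ and \eqref{CZ}, the right side is at most $C\ell\theta(\ell)$.

\textbf{Step 4.} (Expansion at the origin) The following estimate is a variant, for unbounded vorticity, of the key lemma of Kiselev and \v Sver\'ak \cite{KS}. Let $\omega=-\Delta\psi$. For $r=|x|=e^{-\ell}$ small, we claim that
\begin{equation}\label{key}
|U(x)-\lambda(r)(-x_1,x_2)|\le C\theta(\ell)\,r,\qquad c\,\ell\theta(\ell)\le\lambda(r)\le C\ell\theta(\ell),
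\end{equation}
where $\lambda(r)=\frac1\pi\int_{2r<|y|<1}y_1y_2|y|^{-4}\omega(y)\,dy$.

Let $\mathcal N=-\frac1{2\pi}\log|\cdot|$. The function $\psi-\mathcal N*\omega$ is harmonic in $D$ and odd in each variable, so its gradient is $O(r)$. In $\int\nabla\mathcal N(x-y)\omega(y)\,dy$, the region $|y|\le2r$ contributes at most $C\|\omega\|_qr^{1-2/q}$ for $q\ge4$. For $|y|>2r$, write
\[
\nabla\mathcal N(x-y)=-\nabla\mathcal N(y)+\nabla^2\mathcal N(y)x+O(r^2|y|^{-3}).
\]
The remainder again contributes at most $C\|\omega\|_qr^{1-2/q}$. By the symmetries of $\omega$, the other terms reduce to $\lambda(r)(x_2,x_1)$. Taking $q=\ell$ gives the first estimate in \eqref{key}.

H\"older's inequality gives $\lambda(r)\le Cq\,r^{-2/q}\|\omega\|_q$, which is the upper bound when $q=\ell$. For the lower bound, note that $y_1y_2\omega\ge0$. Since $\psi(y)\le C|y|$, we have $\omega(y)\ge\theta(\ell/3)$ for $y\in D_+$ with $|y|\le\sqrt r$. Integrating over $2r<|y|<\sqrt r$ proves the claim.

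\textbf{Step 5.} (Proof of (iii)) By \eqref{key}, in a small fixed ball around $0$ we have $|x|\le|U(x)|\le C|x|\log^2(1/|x|)$. With $\psi\ge\underline\psi$, this gives the bounds on $\psi(\rho,\rho)$. Since $U$ is bounded, $X(s)$ stays in this ball for $|s|\le s_0$.

By \eqref{key}, $U_2-U_1>0$ on the positive diagonal in this ball. Hence $X_2\ge X_1$ for $s\ge0$, and $X_1\ge X_2$ for $s\le0$. Using \eqref{key} once more, the logarithm of the larger coordinate increases with $|s|$ at a rate between $\lambda(|X|)/2$ and $2\lambda(|X|)$. In particular $|U(X)|\ge|X|\ge\rho$.

As long as the larger coordinate lies in $[\rho,\sqrt\rho]$, this rate is comparable to $\ell\theta(\ell)$. So $X_1(-\tau)=\sqrt\rho$ for some $\tau$ comparable to $1/\theta(\ell)$, and $\tau<s_0$ for small $\rho$ because $\theta(\ell)\to\infty$. The bounds on $|U(X(0))|$ and $|U(X(-\tau))|$ follow. \qed

\subsection{Nemytski operators}\label{Nem}
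Let $G_j:\bar D\times\RR^2\to\RR^2$ be of class $C^1$, with $\sum_j(\|G_j\|_\infty+\|\nabla G_j\|_\infty)^2<\infty$. Set $\s_\nu(t,u)e_j=\Pi\,G_j(\cdot,u(\cdot))$ for all $\nu$. The chain rule gives (C1), (C3q) and (Y$\Theta$), as soon as $\zeta$ satisfies the corresponding requirement.

To check (C2), let $u_n\to u$ weakly in $V$. Then $u_n\to u$ in measure. By dominated convergence,
\[
\nabla\big[G_j(\cdot,u_n)-G_j(\cdot,u)\big]=\partial_yG_j(\cdot,u_n)\,\nabla(u_n-u)+o(1)\quad\text{in }L^2,
\]
and the errors are dominated by a square summable sequence. Thus (C2) holds. For these coefficients, under the condition on $\zeta$ in (Y$\Theta$) and \eqref{Osg}, the LDP holds in $C([0,T];H^{1,q})$ for every $q<\infty$.

\end{document}
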